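\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\poi}{\mathrm{poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\ed}{\stackrel{\mathrm{def}}{=}}
\newcommand{\UL}{U^{\scriptscriptstyle\rm L}}
\newcommand{\cE}{\mathcal{E}_{n,t}}
\newcommand{\psum}{p_{_S}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Estimating the number of unseen species:\\ A short way through the bush}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many new species will turn up if a sample of size $n$ is followed by $tn$
further observations? Orlitsky, Suresh, and Wu proved that smoothed
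Good-Toulmin estimators answer this question with normalized mean-square error
$O(n^{-1/t})$, and that for large $t$ no estimator can improve the exponent by
more than a constant factor. Prediction is therefore possible exactly when
$t=o(\log n)$.

We give short, self-contained proofs of both statements, for the same
estimators and with the same rates. The upper bound comes from averaging a
product of two generating functions over one circle. A single coupling then
carries it to fixed sample sizes, and all four standard sampling models are
covered without special functions or total variation estimates. The lower bound
originally rested on the minimax theory of support size estimation. Here it
follows from the remainder formula for Lagrange interpolation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The problem of predicting unseen species goes back to Fisher, Corbet, and
Williams~\cite{FCW43}. One observes $n$ samples from an unknown discrete
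distribution and must predict
\[
U\ed\text{the number of symbols that occur in $m=tn$ new samples but not in the old ones.}
\]
Let $\varPhi_i$ count the symbols observed exactly $i$ times. Good and
Toulmin~\cite{GT56} proposed the estimator $-\sum_{i\ge1}(-t)^i\varPhi_i$. It is
accurate for $t\le1$, but its variance explodes for $t>1$. Efron and
Thisted~\cite{ET76} damped the coefficients by binomial tail probabilities, with
good empirical results.

Orlitsky, Suresh, and Wu~\cite{OSW} explained this success. They showed that a
family of estimators containing that of Efron and Thisted works for $t$ up to
order $\log n$, and that no estimator works beyond. Hao and Li~\cite{HL20}
extended this horizon to species that appear with a prescribed multiplicity. For
fixed $t>1$, Polyanskiy and Wu~\cite{PW19} used convex duality and complex
analysis to find the minimax risk, $n^{-2/(t+1)}$ up to logarithmic factors.
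Eriksson~\cite{E26} recently improved those factors. The last two works use
other estimators, defined through optimization problems, and their logarithmic
factors matter when $t$ is near $\log n$.

We know of no proof of the theorems of~\cite{OSW} that is simpler than the
original, and the original draws on many tools. Its upper bound uses
inequalities for Bessel functions and Laguerre polynomials, the Barbour-Hall and
Diaconis-Freedman approximation theorems, Steele's variance inequality, and a
separate variance induction for sampling without replacement. Its lower bound
invokes the theorem of Wu and Yang~\cite{WY19} on support size estimation, which
in turn relies on best polynomial approximation. The proofs below use none of
these.

\section{Approach and results}

\subsection{Smoothed Good-Toulmin (SGT) estimator}

Throughout, $n$ is a positive integer and $t=m/n\ge1$. For a random variable $L$
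on the nonnegative integers, the SGT estimator of~\cite{OSW} is
\[
\UL\ed-\sum_{i\ge1}c_i\varPhi_i,
\qquad
c_i\ed(-t)^i\,\PP(L\ge i).
\]
Table~\ref{tab:values} lists the three choices of $L$ made in~\cite{OSW}. The
second is the Efron-Thisted estimator. At $t=1$ the parameters are infinite and
we take $L=\infty$, which is the Good-Toulmin estimator.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|l|}
\hline
Law of $L$ & Parameters & Exponent $\gamma$\\ \hline
$\poi(r)$ & $r=\frac1{2t}\log\frac{n(t+1)^2}{t-1}$ & $1/t$\\
$\Bin(k,q)$ & $k=\lceil\frac12\log_2\frac{nt^2}{t-1}\rceil$, \ $q=\frac1{t+1}$ & $\log_2(1+1/t)$\\
$\Bin(k,q)$ & $k=\lceil\frac12\log_3\frac{nt^2}{t-1}\rceil$, \ $q=\frac2{t+2}$ & $\log_3(1+2/t)$\\ \hline
\end{tabular}
\caption{The smoothing distributions of~\cite{OSW} and their exponents.}
\label{tab:values}
\end{table}

\subsection{Main results}

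The normalized mean-square error (NMSE) of an estimator $\hat U$ is
\[
\cE(\hat U)\ed\sup_p\EE_p\bigg(\frac{\hat U-U}{m}\bigg)^2 .
\]
The first result is Theorem~1 of~\cite{OSW}, together with its extensions to the
sampling models recalled in Section~\ref{sec:models}.

\begin{Theorem}
\label{thm:upper}
Let $n\ge1$ and $t\ge1$.
\begin{enumerate}
\item[(a)] In the multinomial, Poisson, and Bernoulli-product models, every row
of Table~\ref{tab:values} satisfies
\[
\cE(\UL)\le225\,n^{-\gamma}\le225\,n^{-1/t}.
\]
\item[(b)] In the hypergeometric model, $L\sim\poi(r)$ with
$r=\frac{\log(nt^2)}{2t-1}$ satisfies $\cE(\UL)\le36\,n^{-1/(2t-1)}$.
\end{enumerate}
\end{Theorem}

The parameter and the smaller exponent in (b) are those
of~\cite[Corollary~5]{OSW}. The second result is Theorem~2 of~\cite{OSW}. We
have not tried to optimize constants.

\begin{Theorem}
\label{thm:lower}
There are universal constants $c,c',c''>0$ such that, in the multinomial and
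Poisson models, every estimator $\hat U$ satisfies
\[
\cE(\hat U)\ge c''\,n^{-c'/t}\qquad\text{for all $n\ge1$ and $t\ge c$}.
\]
\end{Theorem}

Solving the two bounds for $t$ gives the prediction horizon.

\begin{Corollary}
In the multinomial and Poisson models, $\inf_{\hat U}\cE(\hat U)\to0$ as
$n\to\infty$ if and only if $t=o(\log n)$. For each sufficiently small
$\delta>0$ and all large $n$, the largest $t$ that allows NMSE below $\delta$ is
within universal constant factors of $\log n/\log(1/\delta)$.
\end{Corollary}

\subsection{Relation to earlier proofs}

The upper bound has three steps.
\begin{itemize}
\item The rate at which a symbol accumulates bias is governed by the signed
probability $\EE[(-t)^Y\indic_{L=Y}]$, where $Y$ is its multiplicity.
\item This probability is an average over a circle. For the right radius the
angle drops out of the bound (Lemma~\ref{lem:circle}).
\item One extra sample changes the error by little, so randomizing the sample
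sizes costs no more than the standard deviation already present
(Lemma~\ref{lem:coupling}).
\end{itemize}
The bias-variance decomposition and the bounds~\eqref{eq:Z} are taken
from~\cite{OSW}, and the first step is a differential form of their Lemmas~6
and~13. Lemma~\ref{lem:circle} proves at once the classical inequalities
$|J_0(y)|\le1$ and $|L_k(y)|\le e^{y/2}$, $y\ge0$, for Bessel functions and
Laguerre polynomials, which~\cite{OSW} quotes from~\cite{AS64}. Those
inequalities are of course not new, nor is the idea of choosing the radius in
Cauchy's estimate. Coupling fixed and random sample sizes is also a standard
device. Here it replaces the separate bias and variance comparisons
of~\cite[Section~6]{OSW}.

For the lower bound we use two priors with matching moments, an idea familiar
from~\cite{LNS99,RRSS09,WY19}. Our interpolation nodes are shifted perfect
squares with one extra point. They adapt \v Spalek's dual polynomial for the OR
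function~\cite{S08}, which builds on ideas of Buhrman and Szegedy. We assemble
the distribution by stick-breaking~\cite{S94}, so that it is exactly normalized,
and exchange the priors one symbol at a time, as in Lindeberg's method. The
argument bounds the \emph{bias} of an arbitrary bounded estimator from below.
This is why it needs no hypothesis test, concentration bound, or Poissonization.

Sections~\ref{sec:models} and~\ref{sec:prelim} set up the models and notation.
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:poisson} for the Poisson
model and in Section~\ref{sec:extensions} for the others.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Statistical models}
\label{sec:models}

\begin{description}
\item[Multinomial:] The $n$ old and $m$ new samples are drawn independently from
a discrete distribution $p$.
\item[Poisson:] The same, except that the sample sizes are independent variables
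$N\sim\poi(n)$ and $M\sim\poi(m)$.
\item[Hypergeometric:] The $n+m$ samples are drawn without replacement from an
urn of $R\ge n+m$ balls, each labeled by a symbol. The supremum in $\cE$ is over
all urns.
\item[Bernoulli-product:] Each of the $n+m$ samples is a set that contains
symbol $x$ with probability $p_x$, independently across symbols and samples. The
error is normalized by $m\psum$ instead of $m$, where $\psum\ed\sum_xp_x<\infty$,
and the supremum in $\cE$ is over $\psum\ge1$.
\end{description}
The last condition is not stated in~\cite{OSW}, but some lower bound on $\psum$
is necessary. With a single symbol and $\psum\to0$, the expected conditional
variance of $U$ given the old samples is asymptotic to $m\psum$, so the
normalized error of every estimator diverges.

\section{Preliminaries}
\label{sec:prelim}

Let $N_x$ and $N_x'$ be the multiplicities of $x$ in the old and new samples.
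Since $c_0=1$, the error is
\[
\UL-U=\sum_xZ_x,\qquad Z_x\ed\indic_{N_x=N_x'=0}-c_{N_x}.
\]
Put $H\ed\EE[t^L]\ge1$. From $t^i\indic_{L\ge i}\le t^L$ we get $|c_i|\le H$.
Also $Z_x=-\indic_{N_x'>0}$ when $N_x=0$. Hence
\begin{equation}
\label{eq:Z}
|Z_x|\le H,\qquad Z_x^2\le H^2N_x+N_x'.
\end{equation}
For a nonnegative integer variable $Y$ independent of $L$, define
\[
\Delta(Y)\ed\EE\big[(-t)^Y\indic_{L=Y}\big].
\]
Taking expectations in the identity $c_{i+1}+tc_i=t(-t)^i\,\PP(L=i)$ gives
\begin{equation}
\label{eq:step}
\EE[c_{Y+1}-c_Y]=-(1+t)\,\EE[c_Y]+t\Delta(Y).
\end{equation}
When $t=1$ and $L=\infty$, these formulas hold with $H=1$ and $\Delta(Y)=0$. We
write $\|X\|\ed(\EE X^2)^{1/2}$, and $\log$ is the natural logarithm.

\section{Results for the Poisson model}
\label{sec:poisson}

\subsection{Averaging over a circle}

Say that $\poi(\mu)$ has \emph{type} $(\mu,0)$, and that $\Bin(k,q)$ with $q<1$
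has type $(ka,a)$, where $a=q/(1-q)$. If $Y$ has type $(\mu,a)$, then for all
complex $z$,
\begin{equation}
\label{eq:pgf}
\big|\EE[z^Y]\big|\le\PP(Y=0)\exp\big(\mu\Re z+\tfrac12a\mu|z|^2\big).
\end{equation}
In the Poisson case this is an equality. In the binomial case it follows from
$\EE[z^Y]=\PP(Y=0)(1+az)^k$ and
$|1+az|^2=1+2a\Re z+a^2|z|^2\le e^{2a\Re z+a^2|z|^2}$.

\begin{Lemma}
\label{lem:circle}
If $L$ has type $(\mu,a)$ and $Y$ has type $(\mu',a')$, then
\[
|\Delta(Y)|\le\PP(L=0)\,\PP(Y=0)\,e^{t(a\mu'+a'\mu)/2}.
\]
\end{Lemma}

\begin{proof}
If $\mu\mu'=0$, then $\Delta(Y)=\PP(L=0)\PP(Y=0)$. Otherwise, note that
$\indic_{L=Y}$ is the average of $z^{L-Y}$ over any circle centered at $0$. So
$\Delta(Y)$ is the average of $\EE[z^L]\cdot\EE[(-t/z)^Y]$ over that circle.
Choose the circle $|z|^2=t\mu'/\mu$ and apply~\eqref{eq:pgf} to both factors.
The linear terms cancel because $t\mu'/z=\mu\bar z$, and the quadratic terms are
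$ta\mu'/2$ and $ta'\mu/2$.
\end{proof}

\subsection{Bias and variance}

Every finite $L$ in Table~\ref{tab:values} has type $(\mu,a)$ with
$at\in\{0,1,2\}$. For $Y\sim\poi(\lambda)$, Lemma~\ref{lem:circle} therefore
gives
\begin{equation}
\label{eq:Delta}
|\Delta(Y)|\le\PP(L=0)\,e^{-\lambda+at\lambda/2}\le\PP(L=0).
\end{equation}
For $L=\infty$, both $\Delta(Y)$ and $\PP(L=0)$ are zero.

\begin{Lemma}
\label{lem:bias}
Let $L$ be as in Table~\ref{tab:values}. If $N_x\sim\poi(\lambda)$ and
$N_x'\sim\poi(t\lambda)$ are independent, then $|\EE Z_x|\le t\lambda\,\PP(L=0)$.
\end{Lemma}

\begin{proof}
Write $\beta(\lambda)\ed\EE Z_x=e^{-(1+t)\lambda}-\EE[c_Y]$ with
$Y\sim\poi(\lambda)$. As the $c_i$ are bounded,
$\frac{d}{d\lambda}\EE[c_Y]=\EE[c_{Y+1}-c_Y]$. By~\eqref{eq:step},
\[
\beta'=-(1+t)\beta-t\Delta(Y),\qquad\beta(0)=0.
\]
Integrating and using~\eqref{eq:Delta},
$|\beta(\lambda)|\le t\,\PP(L=0)\int_0^\lambda e^{-(1+t)(\lambda-u)}\,du
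\le t\lambda\,\PP(L=0)$.
\end{proof}

In the Poisson model all multiplicities are independent Poisson variables, and
$N_x$ has mean $np_x$. Summing over $x$, the bias is at most $m\PP(L=0)$ in
absolute value by Lemma~\ref{lem:bias}, and the variance is at most $nH^2+m$
by~\eqref{eq:Z}. Thus
\begin{equation}
\label{eq:poisson}
\|\UL-U\|\le m\,\PP(L=0)+H\sqrt n+\sqrt m .
\end{equation}

\subsection{Poisson and binomial smoothing}

It remains to insert the parameters. We leave room for the other models by
showing that, for every row of Table~\ref{tab:values},
\begin{equation}
\label{eq:params}
m\,\PP(L=0)+3H\sqrt n+2\sqrt m\le15\,m\,n^{-\gamma/2}.
\end{equation}
Bernoulli's inequality $1+a\le1+at\le(1+a)^t$, with $a=1/t$ or $a=2/t$, shows
that $1/t\le\gamma\le1$. For $t=1$ the left side of~\eqref{eq:params} is
$5\sqrt n$, so assume $t>1$ and put $\tau=t^2/(t-1)\ge1$.

In the three rows, $B\ed(H/\PP(L=0))^2$ equals $e^{2rt}$, $4^k$, and $9^k$,
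respectively. In each of them
\[
n\tau\le B\le9n\tau,\qquad\PP(L=0)^2=B^{-\gamma},\qquad H^2=B^{1-\gamma}.
\]
Hence $\PP(L=0)\le n^{-\gamma/2}$. Since $u^{-u}\le e^{1/e}$ for $u>0$,
\[
H^2\le n^{1-\gamma}(9\tau)^{1-1/t}
\le9t^2(t-1)^{-(t-1)/t}\,n^{1-\gamma}\le16\,t^2n^{1-\gamma}.
\]
Finally $\sqrt m\le m\,n^{-\gamma/2}$. The three terms in~\eqref{eq:params} are
thus at most $1$, $12$, and $2$ times $m\,n^{-\gamma/2}$. Together
with~\eqref{eq:poisson}, this proves Theorem~\ref{thm:upper}(a) for the Poisson
model.

\section{Extensions to other models}
\label{sec:extensions}

Take two random sequences of symbols. Let $D(i,j)$ be the value of $\UL-U$ when
the first $i$ terms of the first sequence are the old samples and the first $j$
terms of the second are the new ones. The coefficients of $\UL$ are held fixed.

\begin{Lemma}
\label{lem:coupling}
If $\EE(N-n)^2\le n$ and $\EE(M-m)^2\le m$, then
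\[
\|D(n,m)\|\le\|D(N,M)\|+2H\sqrt n+\sqrt m .
\]
\end{Lemma}

\begin{proof}
An extra sample affects only one $Z_x$. An old sample changes it by at most
$2H$, by~\eqref{eq:Z}, and a new sample by at most $1$. So
$|D(n,m)-D(N,M)|\le2H|N-n|+|M-m|$, and the triangle inequality applies.
\end{proof}

\subsection{The multinomial model}

Draw both sequences i.i.d.\ from $p$, and independently draw $N\sim\poi(n)$ and
$M\sim\poi(m)$. Then $D(n,m)$ is the error in the multinomial model and $D(N,M)$
is the error in the Poisson model. Lemma~\ref{lem:coupling},
\eqref{eq:poisson}, and~\eqref{eq:params} give Theorem~\ref{thm:upper}(a).

\subsection{The Bernoulli-product model}

Here the $Z_x$ are independent, so the variance is at most $\psum(nH^2+m)$
by~\eqref{eq:Z}. An extra sample contains $x$ with probability $p_x$, so it
changes $\EE Z_x$ by at most $2Hp_x$ if it is old and by at most $p_x$ if it is
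new. Replacing the sample sizes by independent $N\sim\poi(n)$ and $M\sim\poi(m)$
therefore changes $\EE Z_x$ by at most $p_x(2H\sqrt n+\sqrt m)$. After this
replacement, Lemma~\ref{lem:bias} applies with $\lambda=np_x$. Hence
\[
\|\UL-U\|\le\psum\big(m\,\PP(L=0)+2H\sqrt n+\sqrt m\big)
+\sqrt{\psum}\,\big(H\sqrt n+\sqrt m\big).
\]
As $\sqrt{\psum}\le\psum$, inequality~\eqref{eq:params} completes the proof of
Theorem~\ref{thm:upper}(a). \qed

\subsection{The hypergeometric model}

Put the $R$ balls in a uniformly random order. Read the first sequence from the
left and the second from the right, so that $D(n,m)$ is the error we want to
bound. Let $\alpha=n/R$. Independently of the order, let $(N,M,R-N-M)$ be
multinomial with $R$ trials and probabilities
$(\alpha,\,t\alpha,\,1-(1+t)\alpha)$. Lemma~\ref{lem:coupling} applies to $N$
and $M$.

In $D(N,M)$, each ball is independently old with probability $\alpha$, new with
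probability $t\alpha$, and otherwise unused. The $Z_x$ are therefore
independent, and $\Var\,D(N,M)\le nH^2+m$ by~\eqref{eq:Z}. A symbol carried by
$j$ balls contributes the bias
\[
\beta_j\ed(1-(1+t)\alpha)^j-\EE[c_{Y_j}],\qquad Y_j\sim\Bin(j,\alpha).
\]
Since $\EE[c_{Y_{j+1}}]=\EE[c_{Y_j}]+\alpha\,\EE[c_{Y_j+1}-c_{Y_j}]$,
identity~\eqref{eq:step} gives
\[
\beta_{j+1}=(1-(1+t)\alpha)\,\beta_j-t\alpha\,\Delta(Y_j),\qquad\beta_0=0.
\]
Apply Lemma~\ref{lem:circle} with $L\sim\poi(r)$. Here $a=0$ and
$ta'=m/(R-n)\le1$, so $|\Delta(Y_j)|\le e^{-r/2}$. Thus
$|\beta_j|\le jt\alpha e^{-r/2}$, and the total bias is at most
$Rt\alpha e^{-r/2}=me^{-r/2}$ in absolute value.

The choice of $r$ gives $H^2=e^{2r(t-1)}=nt^2e^{-r}$. By
Lemma~\ref{lem:coupling},
\[
\|D(n,m)\|\le me^{-r/2}+3H\sqrt n+2\sqrt m=m\big(4e^{-r/2}+2m^{-1/2}\big).
\]
Both $e^{-r}$ and $1/m$ are at most $n^{-1/(2t-1)}$, which proves
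Theorem~\ref{thm:upper}(b). \qed

\section{Lower bounds}
\label{sec:lower}

Regard the bias of an estimator as a function of one symbol's probability. We
apply to it a difference operator of high order. The operator nearly annihilates
whatever can be computed from $n$ samples, but it does not annihilate the
probability that the symbol is missed in all $n+m$.

Let $d$ be even, let $\mathcal S$ be a set of $d$ positive numbers, and let
$\epsilon>0$. Define
\[
Tf\ed f(0)-\sum_{s\in\mathcal S}w_sf(\epsilon s),
\qquad
w_s\ed\prod_{s'\in\mathcal S\setminus\{s\}}\frac{s'}{s'-s}.
\]
This is the error at $0$ of the polynomial that interpolates $f$ at the points
$\epsilon s$. Suppose these points lie in $[0,1]$ and $f\in C^d[0,1]$. The
Lagrange remainder formula, in which the sign $(-1)^d$ is $+1$, states that
\begin{equation}
\label{eq:lagrange}
Tf=\frac{f^{(d)}(\xi)}{d!}\prod_{s\in\mathcal S}\epsilon s
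\qquad\text{for some }\xi\in[0,1].
\end{equation}
We need nodes whose weights are bounded independently of $d$.

\begin{Lemma}
\label{lem:nodes}
Let $J\ge1$ and $\mathcal S=\{J^2\}\cup\{2J^2+j^2:j=0,\ldots,K\}$, where
$K=d-2\ge0$. Then $\sum_{s\in\mathcal S}s|w_s|\le e^{9J}$.
\end{Lemma}

\begin{proof}
The product of all the nodes is $2J^4K!^2G$, where
\[
G\ed\prod_{i=1}^K\Big(1+\frac{2J^2}{i^2}\Big)
\le\exp\int_0^\infty\log\Big(1+\frac{2J^2}{u^2}\Big)du
=e^{\pi\sqrt2J}\le e^{5J}.
\]
The quantity $s|w_s|$ is this product divided by $\prod_{s'\ne s}|s'-s|$. For
$s=J^2$ the divisor is at least $J^2K!^2$. For $s=2J^2+j^2$ it is $J^2+j^2$
times
\[
\prod_{0\le i\le K,\ i\ne j}|i^2-j^2|
\ \ge\ \tfrac12(K-j)!\,(K+j)!\ \ge\ \tfrac12K!^2,
\]
where the first step is an equality for $j\ge1$. Therefore
\[
\sum_ss|w_s|\le2J^2G+\sum_{j=0}^K\frac{4J^4G}{J^2+j^2}\le13J^4G\le e^{9J}.
\qedhere
\]
\end{proof}

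\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t\ge10^5$. Take $d$ to be the least even integer with $d\ge\log(16m)$, and
use the nodes of Lemma~\ref{lem:nodes} with
\[
J=1+\frac{1000\,d}{t},\qquad\epsilon=\frac{20}{mJ}.
\]
Then $J\le d$, so every node is at most $3d^2$. As $m\ge10^5$, we also have
$3d^2\epsilon\le60d^2/m\le1$, so~\eqref{eq:lagrange} applies.

The conditional mean of $U$ given the old samples lies in $[0,m]$. Clipping
$\hat U$ to this interval cannot increase its mean-square error, so assume
$0\le\hat U\le m$. Let $\varphi_j(u)=(1-u)^j$ in the multinomial model and
$\varphi_j(u)=e^{-ju}$ in the Poisson model. On a fixed finite alphabet, the
bias is
\[
b(p)\ed\EE_p[\hat U-U]=A(p)+\sum_y\varphi_{n+m}(p_y),
\qquad
A(p)\ed\EE_p[\hat U]-\sum_y\varphi_n(p_y).
\]
Since $\cE(\hat U)\ge b(p)^2/m^2$, it suffices to find a $p$ with large $|b(p)|$.

\medskip\noindent\emph{One symbol.}
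Let $p(\theta)$, $0\le\theta\le1$, be distributions that depend affinely on
$\theta$, and suppose $p_x(\theta)=Q\theta$ for some symbol $x$. We claim that
\begin{equation}
\label{eq:one}
T\big[\theta\mapsto b(p(\theta))\big]\ge\tfrac12\indic_{Q\ge1/2}-\tfrac18 .
\end{equation}
First consider $A$. The slopes of the $p_y$ have absolute values summing to at
most $2$. Differentiating
$\EE_p[\hat U]=\sum_{x_1,\ldots,x_n}\hat U(x_1,\ldots,x_n)\,p_{x_1}\cdots p_{x_n}$
by the product rule shows that its $d$th derivative has absolute value at most
\[
m\,2^d\,n(n-1)\cdots(n-d+1)\le m(2n)^d .
\]
The last bound holds in the Poisson model too, because
$\EE[N(N-1)\cdots(N-d+1)]=n^d$. Since $|\varphi_n^{(d)}|\le n^d$, the $d$th
derivative of $\sum_y\varphi_n(p_y)$ has absolute value at most $(2n)^d$.
Now~\eqref{eq:lagrange}, $d!\ge(d/e)^d$, and $n\epsilon d\le1/50$ give
\[
|TA|\le2m(2n)^d\,\frac{(3d^2\epsilon)^d}{d!}
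\le2m\,(6e\,n\epsilon d)^d\le2me^{-d}\le\tfrac18 .
\]
Next, each term $\varphi_{n+m}(p_y(\theta))$ has a nonnegative $d$th derivative,
because $d$ is even and $p_y$ is affine. By~\eqref{eq:lagrange}, each
contributes a nonnegative amount to~\eqref{eq:one}. If $Q\ge1/2$, the term $y=x$
contributes
\[
1-\sum_sw_s\,\varphi_{n+m}(Q\epsilon s)
\ge1-e^{9J}e^{-m\epsilon J^2/2}=1-e^{-J}\ge\tfrac12 ,
\]
by Lemma~\ref{lem:nodes} and $s\ge J^2\ge1$. This proves~\eqref{eq:one}.

\medskip\noindent\emph{Many symbols.}
The coefficients of $T$ sum to zero. Separating them by sign, we can write
\[
Tf=W\Big(\int f\,d\pi_+-\int f\,d\pi_-\Big)
\]
with $W>0$ and finitely supported probability measures $\pi_\pm$ on $[0,1]$. By
Lemma~\ref{lem:nodes}, $\pi_+$ has mean at most $\eta\ed\epsilon e^{9J}/W$. Let
$\ell=\lceil1/(4\eta)\rceil$. For $\theta_1,\ldots,\theta_\ell\in[0,1]$, define
a distribution on $\{1,\ldots,\ell+1\}$ by stick-breaking:
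\[
Q_x\ed\prod_{y<x}(1-\theta_y),\qquad
p_x\ed Q_x\theta_x\quad(x\le\ell),\qquad p_{\ell+1}\ed Q_{\ell+1}.
\]
It is affine in each $\theta_x$ separately, so~\eqref{eq:one} applies to
$\theta_x$ with $Q=Q_x$.

For $0\le x\le\ell$, let $b_x$ be the mean of $b(p)$ when the $\theta_y$ are
independent, with law $\pi_+$ for $y\le x$ and law $\pi_-$ for $y>x$. The means
$b_x$ and $b_{x-1}$ differ only in the law of $\theta_x$. In both,
$\EE[1-Q_x]\le(\ell-1)\eta\le1/4$, so $\PP(Q_x\ge1/2)\ge1/2$ by Markov's
inequality. Averaging~\eqref{eq:one} over the other coordinates gives
\[
b_x-b_{x-1}\ge\frac1W\Big(\frac14-\frac18\Big)=\frac1{8W}.
\]
Summing over $x$,
\[
2\sup_p|b(p)|\ge b_\ell-b_0\ge\frac{\ell}{8W}
\ge\frac1{32\,\epsilon e^{9J}}\ge\frac{m\,e^{-9J}}{640}.
\]
Finally, $d\le2+\log(16t)+\log n$ and $t\ge10^5$ imply
$J\le2+1000\,(\log n)/t$. Hence
\[
\cE(\hat U)\ge1280^{-2}e^{-18J}\ge1280^{-2}e^{-36}\,n^{-18000/t}.
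\qedhere
\]
\end{proof}

\end{document}
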